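\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\db}{\bar\partial}
\newcommand{\lla}{\langle\langle}
\newcommand{\rra}{\rangle\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\begin{document}

\begin{center}
{\Large\bf Sharp Projective Approximation of Transcendental Cohomology Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} A smooth closed real $(1,1)$-form $\alpha$ on a compact complex manifold is a limit of normalised curvature forms of line bundles $L_k$ that need not be holomorphic. When $\alpha$ is K\"ahler, Popovici proved that the low-energy sections of $L_k$ embed the manifold and recover $\alpha$ in the $C^2$-norm at the rate $k^{-1/2}$. He asked for $C^\infty$ convergence and for an expansion of the Bergman kernel. We prove both on the set where $\alpha>0$, with no global positivity assumption. For K\"ahler forms we obtain the rate $k^{-1-1/b_2}$ in every $C^r$-norm. This exponent is best possible even among arbitrary smooth maps to projective spaces. The embeddings also have asymptotically minimal $\bar\partial$-energy among almost isometric maps in their class. Finally, we prove global weak convergence theorems for semi-positive forms, and show that under Demailly's Morse integral condition alone the Bergman currents may have no positive limit.}

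\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of complex dimension $n$, and $\alpha$ is a real $C^\infty$ $d$-closed $(1,1)$-form on $X$ whose class $\{\alpha\}$ need not be rational. We write $\Omega$ for the open set where $\alpha>0$, and $X(\alpha,\leq1)$ for the open set where $\alpha$ is non-degenerate with at most one negative eigenvalue.

If $\alpha$ is the curvature form of a positive holomorphic line bundle, the theorems of Kodaira and Tian [Tia90] recover it from projective embeddings of $X$. Laeng [Lae02] and Popovici [Pop13] developed a version of this construction for transcendental classes. They were motivated by Demailly's conjecture that $\{\alpha\}$ contains a K\"ahler current as soon as
\begin{equation}\label{morse}
\int_{X(\alpha,\leq1)}\alpha^n>0.
\end{equation}
We determine the precise asymptotics of their construction and examine how much positivity it needs.

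\subsection{The setting}

Put $dd^c=\frac{i}{2\pi}\partial\db$, $\omega_{FS}=dd^c\log|w|^2$ and $dV=\omega^n/n!$. The forms $dz_I\wedge d\bar z_J$ are orthonormal at a point where $\omega=i\sum dz_j\wedge d\bar z_j$. The symbols $\|\cdot\|$ and $\lla\cdot,\cdot\rra$ refer to $L^2$. We write $f_k=O_\infty(c_k)$ on an open set if every $C^r$-norm of $f_k$ on every compact subset is $O(c_k)$.

The index $k$ runs through an infinite set of positive integers. Let $L_k$ be a $C^\infty$ Hermitian line bundle with a Hermitian connection $D_k=\partial_k+\db_k$ and curvature form $\alpha_k=\frac{i}{2\pi}D_k^2$. We set $\beta_k=\alpha_k/k$ and assume that
\begin{equation}\label{hyp}
\alpha_k-k\alpha=O_\infty(\varepsilon_k),\qquad \alpha_k^{0,2}=O_\infty(\rho_k),\qquad 0\leq\rho_k\leq\varepsilon_k=o(k).
\end{equation}
Since $\db_k^2=-2\pi i\,\alpha_k^{0,2}$, the number $\rho_k$ measures how far $L_k$ is from being holomorphic.

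Such bundles always exist. Fix closed forms representing a basis of $H^2(X,\R)$, and add to $k\alpha$ the combination that moves its class to a nearest integral class. This gives $\varepsilon_k=O(1)$ for all $k$. If $b_2=b_2(X)\geq1$, Dirichlet's theorem gives \eqref{hyp} with $\rho_k=\varepsilon_k=k^{-1/b_2}$ for infinitely many $k$. The latter are {\it Laeng's bundles}.

\begin{Def}
Choose thresholds $\lambda_k$ such that, for some $M$,
\begin{equation}\label{thr}
\rho_k^2/k=o(\lambda_k),\qquad \lambda_k=o(k),\qquad \lambda_k\geq k^{-M}.
\end{equation}
Let $\Hk\subset C^\infty(X,L_k)$ be spanned by the eigensections of $\Delta_k''=\db_k\db_k^*+\db_k^*\db_k$ with eigenvalue at most $\lambda_k$. For an orthonormal basis $\sigma=(\sigma_0,\dots,\sigma_{N_k})$ of $\Hk$, set
$$B_k=|\sigma|^2=\sum_l|\sigma_l|^2,\qquad \Phi_k=[\sigma_0:\dots:\sigma_{N_k}],\qquad T_k=\alpha+\frac1k\,dd^c\log B_k.$$
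\end{Def}

For Laeng's bundles, \eqref{thr} allows the threshold $\lambda_k=Ck^{-1-\epsilon}$ with $0<\epsilon<2/b_2$, used in [Lae02] and [Pop13]. It also allows the constant threshold of [Pop13, \S3.2].

\subsection{Earlier results}

For his bundles and threshold, Laeng proved that $\liminf n!\,k^{-n}\dim\Hk$ is at least the integral in \eqref{morse}. Assuming in addition that $\alpha>0$ on $X$, Popovici [Pop13, \S4--5] proved that $\Phi_k$ is an embedding for large $k$ and that
$$\|T_k-\alpha\|_{C^2}+\|k^{-1}\Phi_k^*\omega_{FS}-\alpha\|_{C^2}=O(k^{-1/2}).$$
He asked whether the convergence holds in $C^\infty$ and whether $B_k$ has an expansion like that of Catlin [Cat99] and Zelditch [Zel98]. He also proposed to relax the positivity of $\alpha$. An extension theorem of Ohsawa--Takegoshi type for these bundles followed in [Pop23].

More is known when the class is integral or the bundles are holomorphic. For powers of one line bundle with non-degenerate curvature, see [DLM06], [MM08], [LMM20], [Kor22] and [Cha24]. For powers of an arbitrary holomorphic line bundle, Hsiao and Marinescu [HM14] expanded the low-energy kernel on $\Omega$. Coman, Lu, Ma and Marinescu [CLMM23] treated sequences of positive {\it holomorphic} bundles with $\beta_k-\alpha=O_\infty(k^{-a})$, and expanded $B_k$ up to $O_\infty(k^{n-a})$. Heat kernels of holomorphic sequences are studied in [LMMW26]. Holomorphic sequences exist only when $\{\alpha\}$ lies in the real N\'eron--Severi space.

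\subsection{Statement of the results}

We always assume \eqref{hyp} and \eqref{thr}. In the first two theorems $\alpha$ is arbitrary and $X$ need not be K\"ahler. The case $\Omega=X$ answers Popovici's two questions.

\begin{The}\label{A}
For every $N$ we have
\begin{equation}\label{exp}
B_k=\sum_{j<N}a_j(\beta_k)\,k^{n-j}+O_\infty(k^{n-N})\quad\text{on }\Omega,\qquad a_0(\beta)=\frac{\beta^n}{\omega^n}.
\end{equation}
Here $a_j(\beta)(x)$ is a smooth function of $x$ and of a finite jet at $x$ of the $2$-form $\beta$. It is defined when $\beta(x)$ is close to a positive $(1,1)$-form, and is determined by the germ of $(X,\omega)$ at $x$. Moreover,
$$\lim_{k\to\infty}\frac{n!}{k^n}\dim\Hk=\int_\Omega\alpha^n.$$
If $\Omega=X$, then $\dim\Hk=\int_Xe^{\alpha_k}\,\mathrm{Td}(X)$ for large $k$.
\end{The}

The coefficients cannot in general be made independent of $k$; see Remark \ref{remarks}. For a smooth map $\Psi:X\to\Proj^N$, let $\db\Psi:T^{0,1}X\to T^{1,0}\Proj^N$ be the antilinear part of its differential, measured in the Hilbert--Schmidt norm. At a given point we use coordinates in which
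$$\omega=i\sum dz_j\wedge d\bar z_j,\qquad \alpha=i\sum\nu_j\,dz_j\wedge d\bar z_j,\qquad \alpha_k^{0,2}=\sum_{j<l}f_{jl}\,d\bar z_j\wedge d\bar z_l.$$

\begin{The}\label{B}
Every open set $\Omega'\Subset\Omega$ is embedded by $\Phi_k$ for large $k$. On $\Omega$ we have
\begin{align}
T_k&=\alpha+\frac1k\,dd^c\log\frac{\alpha^n}{\omega^n}+O_\infty\Big(\frac{1+\varepsilon_k}{k^2}\Big),\label{B1}\\
\frac1k\,\Phi_k^*\omega_{FS}&=T_k+(\beta_k-\alpha)+O_\infty\Big(\frac{\rho_k}{k^2}\Big)+O_\infty(k^{-\infty}),\label{B2}\\
|\db\Phi_k|^2&=\frac1k\sum_{j<l}\frac{|f_{jl}|^2}{\nu_j+\nu_l}+O\Big(\frac{\rho_k^2(1+\varepsilon_k)}{k^2}\Big)+O(k^{-\infty}),\label{B3}
\end{align}
the last estimate being locally uniform. If $\Omega=X$, the terms $k^{-\infty}$ can be omitted.
\end{The}

Thus $T_k$ and $k^{-1}\Phi_k^*\omega_{FS}$ tend to $\alpha$ in $C^\infty(\Omega)$. For a K\"ahler form and the natural choices of $\omega$ and $\alpha_k$, the rates improve and match lower bounds valid for all smooth maps.

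\begin{The}\label{C}
Let $\alpha$ be K\"ahler and take $\omega=\alpha$. For each $k\geq1$, let $\alpha_k$ be a harmonic form of integral class nearest to $k\alpha$ in $L^2$. Put $\varepsilon_k=\|\alpha_k-k\alpha\|$ and $\rho_k=\|\alpha_k^{0,2}\|$.

$(a)$ If $\mathrm{Scal}$ is the Riemannian scalar curvature of $\alpha$, then
$$T_k=\alpha+\frac{1}{8\pi k^2}\,dd^c\,\mathrm{Scal}+O_\infty(k^{-3}),\qquad \frac1k\,\Phi_k^*\omega_{FS}=\beta_k+O_\infty(k^{-2}).$$
In particular, $k^{-1}\Phi_k^*\omega_{FS}-\alpha=O_\infty(k^{-1-1/b_2})$ along the subsequence given by Dirichlet's theorem.

$(b)$ Every smooth map $\Psi$ from $X$ to any projective space satisfies $\|k^{-1}\Psi^*\omega_{FS}-\alpha\|\geq\varepsilon_k/k$. In every dimension there are flat tori for which $\varepsilon_k/k\geq c\,k^{-1-1/b_2}$ for all $k$, with $c>0$.

$(c)$ We have $\|\db\Phi_k\|^2=(1+O(1/k))\,\rho_k^2/(2k)$. Every smooth map $\Psi:X\to\Proj^N$ with $\{\Psi^*\omega_{FS}\}=\{\alpha_k\}$ and $\sup|k^{-1}\Psi^*\omega_{FS}-\alpha|\leq\delta\leq1$ satisfies
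$$\|\db\Psi\|^2\geq\frac{1}{1+2\delta}\cdot\frac{\rho_k^2}{2k}.$$
\end{The}

Our last theorem concerns the whole of $X$, including the points where $\alpha$ degenerates. We shall see that $\log B_k$ is integrable for large $k$ whenever $\Hk\neq0$, so that $T_k$ is a current.

\begin{The}\label{D}
$(a)$ Suppose that $\alpha\geq0$ on $X$ and that one of the following holds:
\begin{itemize}
\item[$(i)$] $\Omega$ is dense in $X$;
\item[$(ii)$] $\alpha+dd^c\psi$ is a K\"ahler current for some $\psi$, $\varepsilon_k=O(1)$ and $\rho_k^2=o(\lambda_k)$;
\item[$(iii)$] $1+\varepsilon_k^2=o(\lambda_k)$.
\end{itemize}
Then $k^{-1}\log B_k\to0$ in $L^1(X)$, so $T_k\to\alpha$ weakly on $X$.

$(b)$ Every K\"ahler class contains a smooth form $\alpha$ satisfying \eqref{morse} such that, for all choices of $L_k$ and $\lambda_k$, no subsequence of $(T_k)$ converges weakly to a positive current.
\end{The}

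For Laeng's bundles, case $(i)$ allows his own threshold. Case $(ii)$ allows a constant threshold; by [DP04] it applies whenever $X$ is K\"ahler and $\int_X\alpha^n>0$. Case $(iii)$ covers {\it every} semi-positive form on {\it every} compact complex manifold, with $\lambda_k\to\infty$ as slowly as one likes. We leave open the case of Laeng's threshold when $\Omega$ is non-empty but not dense.

We do not prove Demailly's conjecture; see [Tos26] for recent progress by other methods. Part $(b)$ shows that the positive current sought in [Pop13, \S1.2] cannot in general be a limit of the $T_k$.

The expansion is obtained by rescaling the resolvent, a method taken from [DLM06] and [MM08]; we give a direct version with $\beta_k$ as a parameter. The key additional tool is an exact formula for $\db_k$ on $\Hk$ in which $\alpha_k^{0,2}$ appears as a factor (Lemma \ref{comm}). It gives errors proportional to $\rho_k$, however small $\rho_k$ is, and it lets us localise at very small thresholds with no spectral gap on $X$. For Theorem \ref{D}, the plurisubharmonicity used in the holomorphic case [Dem92] is not available. We replace it by the Remez inequality of Logunov and Malinnikova [LM18].

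\section{Preliminaries}

From now on $k$ is large, and constants are independent of $k$ and of the base point $x$. We put $h=k^{-1/2}$ and $Q=h\db_k$. We write $A_q$ for $k^{-1}\Delta_k''$ acting on $(0,q)$-forms, $P$ for the orthogonal projection onto $\Hk$, and $\Pi_k(y,x)$ for the kernel of $P$.

\subsection{Rescaling}\label{resc}

Fix $r_0$ smaller than the injectivity radius. On the ball of radius $r_0$ about $x$, trivialise $L_k$ and $\Lambda^{0,q}T^*X$ by parallel transport along geodesic rays, using $D_k$ and the Chern connection. Identify $(L_k)_x$ isometrically with $\C$. In the variable $w\in T_xX$ defined by $y=\exp_x(hw)$, the connection $D_k$ becomes
\begin{equation}\label{gauge}
d-2\pi i\int_0^1t\,(\exp_x^*\beta_k)_{thw}(w,\cdot)\,dt.
\end{equation}
On $\{|w|<2\}$ the operators $A_q$ are therefore uniformly elliptic, with coefficients bounded in every $C^r$.

For even $m\in\Z$, let $H_k^m$ be the Sobolev space with norm $\|u\|_m=\|(1+A_q)^{m/2}u\|$. Sum the interior elliptic estimates over a covering of bounded multiplicity by balls of radius $h$. For $m\geq0$ this shows that $\|u\|_m$ is uniformly equivalent to $\sum_{j\leq m}h^j\|\nabla^ju\|$, and that
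\begin{equation}\label{sob}
h^j\sup|\nabla^ju|\leq Ch^{-n}\|u\|_m\qquad(m>n+j).
\end{equation}
Using duality for $m\leq0$, we see that $Q$ and $Q^*$ are uniformly bounded from $H_k^m$ to $H_k^{m-2}$ for all even $m$. Multiplication by an $O_\infty(1)$ tensor is uniformly bounded on $H_k^m$. Since $\lambda_k\leq k$, \eqref{sob} gives
\begin{equation}\label{crude}
|\nabla^js|\leq C_jk^{(n+j)/2}\|s\|\quad(s\in\Hk),\qquad B_k\leq Ck^n,\qquad\dim\Hk\leq Ck^n.
\end{equation}
No positivity has been used so far.

\subsection{The spectral gap}

The next lemma sharpens the gap found in [Lae02] and [Pop13, \S2.3]. The use of the Dirac operator follows [MM02].

\begin{Lem}\label{gap}
There is $C_0=C_0(X,\omega)\geq1$ with the following property. Let $L$ be a Hermitian line bundle with a Hermitian connection whose curvature form $\theta$ satisfies
$$\theta^{1,1}\geq\kappa\,\omega,\qquad|\theta^{0,2}|\leq\rho,\qquad\kappa\geq C_0(1+\rho).$$
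Then $\Delta''\geq5\kappa$ on $(0,q)$-forms for $q\geq1$. On sections, the spectrum of $\Delta''$ lies in $[0,C_0\rho^2/\kappa]\cup[3\kappa,\infty)$, and the first interval contains exactly $\int_Xe^\theta\,\mathrm{Td}(X)$ eigenvalues.
\end{Lem}

\begin{proof}
The Bochner--Kodaira--Nakano identity
\begin{equation}\label{BKN}
\Delta''=\Delta'_\tau+[i\Theta^{1,1},\Lambda]+T_\omega
\end{equation}
holds for every Hermitian connection ([Dem85], [Lae02]; see [Pop13, \S2.1]). Here $\Theta$ is the curvature, $\Delta'_\tau\geq0$ is the Laplacian of $\partial+\tau$, and $\tau$, $T_\omega$ are operators of order zero depending only on $\omega$. Regard $L$-valued $(0,q)$-forms as $(n,q)$-forms with values in $L\otimes K_X^{-1}$. For $q\geq1$ we get $\Delta''\geq2\pi\kappa-C\geq5\kappa$.

Let $\mathcal D=\db+\db^*$. Then $\mathcal D^2-\Delta''=\db^2+(\db^2)^*$, and $2\|\db^2\|\leq C\rho\leq\kappa$. So $\mathcal D^2\geq4\kappa$ in odd degrees. Since $\mathcal D$ exchanges the parities, every non-zero eigenvalue of $\mathcal D^2$ is at least $4\kappa$. Also, $\dim\ker\mathcal D$ equals the index $\int_Xe^\theta\,\mathrm{Td}(X)$. By min--max, $\Delta''$ has at most this many eigenvalues below $3\kappa$.

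Write $u\in\ker\mathcal D$ as $u_0+u_+$, where $u_0$ is the part of degree $0$. Then
$$\|\db u_0\|^2+5\kappa\|u_+\|^2\leq\lla\Delta''u,u\rra=-2\,\mathrm{Re}\,\lla\db^2u,u_+\rra\leq C\rho\,\|u\|\,\|u_+\|.$$
Hence $\|u_+\|\leq C\rho\|u\|/(5\kappa)\leq\|u\|/5$, and $\|\db u_0\|^2\leq C^2\rho^2\kappa^{-1}\|u_0\|^2$. In particular $u\mapsto u_0$ is injective. A second use of min--max finishes the proof.
\end{proof}

\subsection{A commutation formula when $\alpha>0$}\label{pos}

Suppose that $\alpha\geq2c\,\omega$ on $X$, with $c>0$. Lemma \ref{gap} applies with $\kappa=ck$. By \eqref{thr}, $\Hk$ corresponds exactly to the lower part of the spectrum. The resolvents $R_q(\zeta)=(\zeta-A_q)^{-1}$ are uniformly bounded from $H_k^m$ to $H_k^{m+2}$ for $|\zeta|=c$ and for $\zeta=-1$. With all contour integrals taken over $|\zeta|=c$,
$$P=\frac1{2\pi i}\oint R_0\,d\zeta,\qquad\oint R_1\,d\zeta=0.$$
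Put $\phi_k=\alpha_k^{0,2}/\rho_k$, with $\phi_k=0$ if $\rho_k=0$, and let $F=-2\pi i\,\phi_k\wedge\cdot\,$. Thus $\phi_k=O_\infty(1)$ and $Q^2=\rho_kh^2F$.

\begin{Lem}\label{comm}
We have $\db_kP=\rho_kh\,K$, where
$$K=-\frac1{2\pi i}\oint R_1Q^*FR_0\,d\zeta,\qquad K^*=-\frac1{2\pi i}\oint R_0F^*QR_1\,d\zeta.$$
The operator $K$ is uniformly bounded on each $H_k^m$.
\end{Lem}

\begin{proof}
On sections, $A_1Q-QA_0=Q^*Q^2$. Hence $R_1Q-QR_0=\rho_kh^2R_1Q^*FR_0$. Integrating over the circle gives $QP=\rho_kh^2K$. The bounds follow from \S\ref{resc}.
\end{proof}

We combine this with exponential weights, in the manner of Combes and Thomas [CT73]. Let $G=(\Delta_k'')^{-1}(1-P)$, acting on sections.

\begin{Lem}\label{weight}
Fix $\psi\in C^\infty(X,\R)$. There is $t>0$ such that, with $W=e^{t\sqrt k\,\psi}$ and $\|S\|_W=\|WSW^{-1}\|_{L^2\to L^2}$,
$$\|P\|_W\leq C,\qquad\|G\|_W\leq C/k,\qquad\|\Delta_k''P\|_W\leq C\rho_k^2/k.$$
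\end{Lem}

\begin{proof}
We have $WQW^{-1}=Q-t\,\db\psi\wedge\cdot$ and $WQ^*W^{-1}=Q^*+t(\db\psi\wedge\cdot)^*$. So $WA_qW^{-1}-A_q$ has norm $O(t)$ from $H_k^2$ to $L^2$. For small $t$, a Neumann series bounds $WR_qW^{-1}$ uniformly from $L^2$ to $H_k^2$. This bounds $\|P\|_W$, $\|K\|_W$ and $\|K^*\|_W$. It remains to note that
$$kG=-\frac1{2\pi i}\oint\zeta^{-1}R_0\,d\zeta,\qquad\Delta_k''P=(\db_kP)^*\db_kP=\frac{\rho_k^2}{k}\,K^*K.\qedhere$$
\end{proof}

\section{Expansion of peak sections}

Until \S\ref{loc} we keep the assumption $\alpha\geq2c\,\omega$.

\subsection{The constant curvature model}\label{model}

Let $b$ be a real $2$-form on the Hermitian vector space $T_xX$, close to $\alpha(x)$ but not necessarily of type $(1,1)$. Give the trivial bundle over $T_xX$ the connection $\nabla=d-\pi i\,b(w,\cdot)$. We mark the corresponding operators with a ring: $\mathring Q$, $\mathring A_q$, $\mathring R_q$, and so on.

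The operator $\mathring A_q$ is $\frac12\nabla^*\nabla$ plus a constant Hermitian matrix that is linear in $b$. Choose orthonormal real coordinates with $b=\sum\mu_j\,dw_{2j-1}\wedge dw_{2j}$ and $\mu_j>0$. The spectrum of $\frac12\nabla^*\nabla$ consists of the Landau levels $\pi\sum(2m_j+1)\mu_j$, with integers $m_j\geq0$. If $\delta$ is the Dirac mass at $0$, the projection $\mathring P$ onto the lowest level satisfies
\begin{equation}\label{gauss}
(\mathring P\delta)(w)=\frac{b^n}{\omega^n}\exp\Big(-\frac\pi2\sum\mu_j(w_{2j-1}^2+w_{2j}^2)\Big),\qquad\|\mathring P\delta\|^2=\frac{b^n}{\omega^n}.
\end{equation}
See [MM07, \S4.1] for these facts.

For $b=\alpha(x)$, the covariant derivatives are $Z_j=\partial_{z_j}-\pi\nu_j\bar z_j$ and $\bar Z_j=\partial_{\bar z_j}+\pi\nu_jz_j$, and
\begin{equation}\label{osc}
[Z_j,\bar Z_j]=2\pi\nu_j,\qquad\mathring A_0=-\sum Z_j\bar Z_j,\qquad\mathring A_1(u\,d\bar z_l)=(\mathring A_0+2\pi\nu_l)u\,d\bar z_l.
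\end{equation}
Since $\nu_j\geq2c$, there is $\eta>0$ such that, for $|b-\alpha(x)|\leq\eta$, the circle $|\zeta|=c$ stays away from the spectra of $\mathring A_0$ and $\mathring A_1$ and encloses only the lowest level of $\mathring A_0$. We keep $b$ in this range and take $q\in\{0,1\}$.

For even $m\in\Z$, let $\mathcal S^m$ be the Fr\'echet space of form-valued distributions $u$ on $T_xX$ such that $w^\gamma u\in H^m(T_xX)$ for every multi-index $\gamma$. Differential operators of order at most $2$ with polynomial coefficients map $\mathcal S^m$ continuously to $\mathcal S^{m-2}$.

\begin{Lem}\label{modres}
For $|\zeta|=c$ or $\zeta=-1$, the map $\mathring R_q(\zeta):\mathcal S^m\to\mathcal S^{m+2}$ is continuous, uniformly in $(x,b,\zeta)$. It preserves smooth dependence on parameters.
\end{Lem}

\begin{proof}
Let $\mathring H^m$ be the Sobolev scale defined by $\mathring A_q$, or equivalently by $\nabla$. Covariant and ordinary derivatives differ by linear functions, so $\mathring H^m$ may replace $H^m$ in the definition of $\mathcal S^m$.

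The operator $e^{i\xi\cdot w}\mathring A_qe^{-i\xi\cdot w}$ is a polynomial in $\xi$ whose coefficients are bounded from $\mathring H^{m+2}$ to $\mathring H^m$. Its resolvent is therefore smooth in $\xi$. Differentiating at $\xi=0$ shows that all iterated commutators of $\mathring R_q$ with the $w_j$ are uniformly bounded from $\mathring H^m$ to $\mathring H^{m+2}$. This proves the first claim. The second follows from the resolvent identity, since the coefficients of $\mathring A_q$ are smooth in $(x,b)$.
\end{proof}

\subsection{Admissible families}

Fix a cut-off function $\chi_0$, equal to $1$ on $[0,r_0/2]$ and supported in $[0,r_0)$. Transplant $u\in\mathcal S^m$ to $X$ by
$$(Iu)(\exp_x(hw))=h^{-n}\chi_0(h|w|)\,u(w).$$
On $|w|\leq r_0/h$, the connection form in \eqref{gauge} and its derivatives grow at most polynomially in $w$, uniformly in $k$ and $x$. Hence $I:\mathcal S^m\to H_k^m$ is uniformly continuous; for $m<0$ this follows by duality.

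Let $S$ be one of $A_q$, $F^*$, $Q$. Write it in the variable $w$ and take its Taylor expansion $\sum h^jS_j$ in $h$, keeping the tensors $\beta_k$ and $\phi_k$ fixed. The $S_j$ are differential operators of order at most $2$ with polynomial coefficients. They depend smoothly on $x$ and on finite jets of $\beta_k$ and $\phi_k$ at $x$. We treat these two jets as independent variables. The leading term $S_0$ is the model operator $\mathring S$ for $b=\beta_k(x)$ and $\phi=\phi_k(x)$.

For $u$ in a bounded subset of $\mathcal S^m$,
\begin{equation}\label{taylor}
\Big\|S\,Iu-I\sum_{j<N}h^jS_ju\Big\|_{m-2}\leq C_Nh^N.
\end{equation}
Indeed, the Taylor remainders divided by $h^N$ grow at most polynomially in $w$, as do their derivatives. The terms containing a derivative of $\chi_0$ are supported in $|w|\geq r_0/(2h)$, so they are $O(h^\infty)$.

The substitution $(h,w)\mapsto(-h,-w)$ fixes $hw$ and, by \eqref{gauge}, changes the sign of each rescaled covariant derivative. Thus $S_j$ has the parity of $j$ under $w\mapsto-w$ if $S=A_q$ or $F^*$. It has the opposite parity if $S=Q$.

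\begin{Def}
A family $u=(u_{k,x})$ in $H_k^m$ is {\rm admissible of order $m$} if, for all $N$,
$$\Big\|u_{k,x}-I\sum_{j<N}h^ju_j\Big\|_m\leq C_Nh^N,$$
where each $u_j\in\mathcal S^m$ is a fixed smooth function of $x$ and of finite jets of $\beta_k$ and $\phi_k$ at $x$. We call $u_0$ the leading term. The family is {\rm even} if $u_j$ has the parity of $j$ for all $j$, and {\rm odd} if it has the opposite parity.
\end{Def}

By \eqref{hyp} the jets stay in compact sets, so each $u_j$ stays bounded in $\mathcal S^m$. We also allow smooth dependence on $\zeta$, with uniform estimates.

\begin{Lem}\label{calc}
The operators $F^*$, $R_q(\zeta)$, $P$, $Q$ and $K^*$ preserve admissibility, and act on leading terms by the corresponding model operators. The first three preserve parity and the last two reverse it. If $u$ is admissible, then $Pu$ is admissible of any prescribed order.
\end{Lem}

\begin{proof}
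For $F^*$ and $Q$ this is \eqref{taylor}. For the resolvent, let $u$ have order $m$, and define $v_j\in\mathcal S^{m+2}$ by Lemma \ref{modres} and
$$v_j=\mathring R_q(\zeta)\Big(u_j+\sum_{l=1}^j(A_q)_l\,v_{j-l}\Big).$$
These have the required parity. By \eqref{taylor}, $(\zeta-A_q)I\sum_{j<N}h^jv_j-u$ is $O(h^N)$ in $H_k^m$. Applying $R_q(\zeta)$ shows that $R_q(\zeta)u$ is admissible of order $m+2$.

Composition and integration in $\zeta$ give the statement for $K^*$. For $P$, take $l$ large in
$$P=(1+A_0)^{-l}\,\frac1{2\pi i}\oint(1+\zeta)^lR_0(\zeta)\,d\zeta.\qedhere$$
\end{proof}

\subsection{Global peak sections when $\alpha>0$}

Define a $(0,1)$-form $\xi_k$ and a function $\Gamma_k\leq1$ by
$$\xi_k=\frac{\langle\db_k\sigma,\sigma\rangle}{|\sigma|^2},\qquad\Gamma_k(y,x)=\frac{|\Pi_k(y,x)|^2}{B_k(x)B_k(y)}.$$

\begin{Prop}\label{main}
Suppose that $\alpha>0$ on $X$. Then:

$(i)$ the expansion \eqref{exp} holds on $X$;

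$(ii)$ $\xi_k=O_\infty(\rho_k/k)$;

$(iii)$ $\displaystyle\frac{|\db_k\sigma|^2}{|\sigma|^2}=\frac{2\pi}k\sum_{j<l}\frac{|f_{jl}|^2}{\nu_j+\nu_l}+O\Big(\frac{\rho_k^2(1+\varepsilon_k)}{k^2}\Big)$;

$(iv)$ $\Gamma_k(y,x)\leq Ce^{-k\,d(x,y)^2/C}+Ch$. Moreover, $\Gamma_k(\exp_x(hw),x)-e^{-\pi\alpha_x(w,Jw)}$ tends to $0$ in $C^2$ on bounded sets of $w$, uniformly in $x$.
\end{Prop}

\begin{proof}
Let $(e_l)$ be a local orthonormal frame of $\Lambda^{0,1}T^*X$. Consider the peak sections
$$p_x=P\,I\delta,\qquad v_{x,l}=PK^*I(\delta e_l).$$
By Lemma \ref{calc} they are admissible of any prescribed order, $p$ being even and $v$ odd. For $s\in\Hk$ we have $\lla s,p_x\rra=h^ns(x)$ and $\lla s,v_{x,l}\rra=h^n\langle Ks(x),e_l\rangle$. Parseval's identity gives, at $x$,
\begin{equation}\label{pars}
\frac{|\sigma|^2}{k^n}=\|p_x\|^2,\qquad\frac{\langle K\sigma,\sigma\rangle}{k^n}=\sum_l\lla p_x,v_{x,l}\rra e_l,\qquad\frac{|K\sigma|^2}{k^n}=\sum_l\|v_{x,l}\|^2.
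\end{equation}

Insert the expansions of $p$ and $v$, and the Taylor expansion of $dV$. Each quantity in \eqref{pars} acquires a uniform expansion in powers of $h$, whose coefficients are smooth functions of $x$ and of the jets. Odd functions have integral zero. So only even powers of $h$ occur in the first and third quantities, and only odd powers in the second.

These expansions hold in every $C^r$-norm. Indeed, their coefficients are $O_\infty(1)$. By \eqref{sob}, \eqref{crude} and Lemma \ref{comm}, the $C^{2r}$-norms of the left-hand sides are bounded by a power of $k$ depending only on $r$ and $n$. It suffices to apply $\|f\|_{C^r}^2\leq C\|f\|_{C^0}\|f\|_{C^{2r}}$ to a remainder of sufficiently high order.

With \eqref{gauss}, this proves $(i)$. The coefficients $a_j$ involve neither $\phi_k$ nor any global data. They do not depend on $c$, by Cauchy's theorem. Since $\db_k\sigma=\rho_khK\sigma$ and the second quantity in \eqref{pars} is $O_\infty(h)$, we also get $(ii)$.

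The third quantity in \eqref{pars} equals $\sum_l\|\mathring P\mathring K^*(\delta e_l)\|^2+O(h^2)$. The sum is smooth in $(x,b,\phi)$. We may thus replace $b=\beta_k(x)$ by $\alpha(x)$, at the cost of an error $O(\varepsilon_k/k)$, while keeping $\phi=\sum_{j<l}\phi_{jl}\,d\bar z_j\wedge d\bar z_l$ fixed. Put $\phi_{lj}=-\phi_{jl}$.

The range of $\mathring P$ is now the space of $L^2$ functions $s=g\,e^{-\pi\sum\nu_j|z_j|^2}$ with $g$ entire. For such $s$ we have $\mathring R_0s=s/\zeta$, so by \eqref{osc},
$$\mathring Ks=\mathring A_1^{-1}\mathring Q^*\mathring Fs=\mathring A_1^{-1}\Big(2\pi i\sum_{j,l}\phi_{jl}\,Z_js\,d\bar z_l\Big)=i\sum_{j,l}\frac{\phi_{jl}}{\nu_j+\nu_l}\,Z_js\,d\bar z_l.$$
The vector $\mathring P\mathring K^*(\delta\,d\bar z_l)$ represents the functional $s\mapsto\langle\mathring Ks(0),d\bar z_l\rangle$. The functionals $s\mapsto Z_js(0)=\partial_{z_j}g(0)$ are orthogonal, with squared norms $2\pi\nu_j\,\alpha^n/\omega^n$. Therefore
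$$\sum_l\|\mathring P\mathring K^*(\delta e_l)\|^2=2\pi\frac{\alpha^n}{\omega^n}\sum_{j,l}\frac{\nu_j|\phi_{jl}|^2}{(\nu_j+\nu_l)^2}=2\pi\frac{\alpha^n}{\omega^n}\sum_{j<l}\frac{|\phi_{jl}|^2}{\nu_j+\nu_l}.$$
Multiplying by $\rho_k^2/k$ and dividing by $k^{-n}B_k$ gives $(iii)$.

Finally, $k^{-n}\Pi_k(\cdot,x)=h^np_x$, and $\|p_x-I\mathring P\delta\|_m=O(h)$ for some $m>n+2$. So $(iv)$ follows from \eqref{sob}, \eqref{gauss} and $(i)$.
\end{proof}

\subsection{Removing the positivity assumption}\label{loc}

Let $\alpha$ be arbitrary again. We first reproduce the data near a point of $\Omega$ on a torus.

\begin{Lem}\label{torus}
Let $x_0\in\Omega$. There are a complex torus $X'$, a Hermitian metric $\omega'$, a K\"ahler form $\alpha'$ of integral class, and bundles $L_k'$ satisfying \eqref{hyp} with the same $\varepsilon_k$ and $\rho_k$, such that the data on a fixed neighbourhood $U$ of $x_0$ are isomorphic to the primed data on an open subset of $X'$.
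\end{Lem}

\begin{proof}
Choose coordinates centred at $x_0$ with $\alpha=\alpha_0+dd^c\psi$, where $\alpha_0=\frac i2\sum dz_j\wedge d\bar z_j$ and $\psi=O(|z|^3)$. The form $\alpha_0$ is integral on $X'=\C^n/\Z[i]^n$. Let $\chi_r$ be a standard cut-off function at scale $r$, equal to $1$ near $0$. For small $r$, the form $\alpha'=\alpha_0+dd^c(\chi_r\psi)$ is K\"ahler on $X'$.

On a smaller ball, the Dolbeault and Poincar\'e lemmas have linear solution operators that are continuous in the $C^\infty$ topology. Since $\db\alpha_k^{0,2}=0$, we can write $\alpha_k^{0,2}=\db g_k$ with a $(0,1)$-form $g_k=O_\infty(\rho_k)$. The real closed form $\alpha_k-k\alpha-d(g_k+\bar g_k)$ has type $(1,1)$. It therefore equals $dd^c\psi_k$ with $\psi_k=O_\infty(\varepsilon_k)$ real. Set
$$\alpha_k'=k\alpha'+dd^c(\chi_r\psi_k)+d(\chi_rg_k+\chi_r\bar g_k).$$
This form has integral class, so it is the curvature form of some $L_k'$. It satisfies \eqref{hyp}. It equals $\alpha_k$ on a ball $U$, over which the two bundles with connection are thus isomorphic. After shrinking $U$, extend $\omega|_U$ to $X'$.
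\end{proof}

\begin{Prop}\label{local}
For arbitrary $\alpha$, the conclusions of Proposition \ref{main} hold on compact subsets of $\Omega$, with an additional error $O_\infty(k^{-\infty})$ in $(ii)$ and $(iii)$.
\end{Prop}

\begin{proof}
Use Lemma \ref{torus}. In this proof $\Delta$ and $\Delta'$ denote the operators $\db_k^*\db_k$ on sections over $X$ and $X'$. Let $P'$, $G'$ be the operators of \S\ref{pos} on $X'$. On $X$, put $G=\Delta^{-1}(1-P)$. Then $\|G\|\leq1/\lambda_k$ and $\|\Delta P\|\leq\lambda_k$.

Take an open set $U_0$ with $x_0\in U_0\Subset U$, and $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{U_0}$. Multiplication by $\chi$ takes sections over $X'$ to sections over $X$. The first order operator $E=\Delta\chi-\chi\Delta'$ is supported in $\mathrm{Supp}\,d\chi$. By \S\ref{resc} and duality, $\|(1+\Delta)^{-1}E\|\leq C\sqrt k$. Hence, by \eqref{thr}, $\|GE\|$ and $\|PE\|$ are bounded by a power of $k$.

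We have $P\chi-\chi P'=S_2-S_1$, where $S_1=(1-P)\chi P'$ and $S_2=P\chi(1-P')$. The definition of $E$ gives
$$S_1=GEP'+GS_1\,\Delta'P',\qquad S_2=-PEG'+\Delta P\,S_2G'.$$
By Lemma \ref{gap} and \eqref{thr}, both $\|G\|\,\|\Delta'P'\|$ and $\|\Delta P\|\,\|G'\|$ tend to $0$. Iteration thus yields
$$S_1=\sum_{j\geq0}G^j(GE)P'(\Delta'P')^j,\qquad S_2=-\sum_{j\geq0}(\Delta P)^j(PE)(G')^{j+1}.$$

Apply Lemma \ref{weight} on $X'$, with $\psi=0$ on $U_0$ and $\psi=1$ near $\mathrm{Supp}\,d\chi$. If $u$ is supported in $U_0$, then $\|Su\|_{L^2(\{\psi=1\})}\leq e^{-t\sqrt k}\|S\|_W\|u\|$ for every operator $S$. Hence
$$\|Pu-\chi P'u\|\leq k^Ce^{-t\sqrt k}\sum_{j\geq0}\Big[\Big(\frac{C\rho_k^2}{k\lambda_k}\Big)^j+\Big(\frac{C\lambda_k}k\Big)^j\Big]\|u\|=O(k^{-\infty})\|u\|.$$

The operator on the left has rank $O(k^n)$. So its kernel $\Pi_k(y,x)-\chi(y)\Pi_k'(y,x)$ is $O(k^{-\infty})$ in $L^2(X\times U_0)$. By \eqref{crude}, each covariant derivative of this kernel is bounded by a power of $k$. Interpolate in local frames whose connection forms are $O_\infty(k)$. The kernel and all its covariant derivatives are then $O(k^{-\infty})$, locally uniformly on $X\times U_0$. All the quantities in Proposition \ref{main} are expressed through $\Pi_k$ and its covariant derivatives, so the result follows from that proposition on $X'$.
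\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
The expansion is proved, and Lemma \ref{gap} gives the dimension when $\Omega=X$. In general $\dim\Hk=\int_XB_k\,dV$. By \eqref{crude} and dominated convergence, it remains to show that $k^{-n}B_k(x)\to0$ for $x\notin\Omega$.

We argue as in [Ber04]. If $B_k(x)\neq0$, choose $s_k\in\Hk$ of norm $1$ with $|s_k(x)|^2=B_k(x)$. The functions $h^ns_k(\exp_x(hw))$ are bounded in $C^\infty_{loc}(T_xX)$, and $\|Qs_k\|^2\leq\lambda_k/k\to0$. Every limit is thus an $L^2$ function $g\,e^{-\pi\sum\nu_j|z_j|^2}$ with $g$ entire. Since some $\nu_j\leq0$, this forces $g=0$.
\end{proof}

\section{The Kodaira-type maps}

In this section we prove Theorem \ref{B}. We start from two exact formulae.

\begin{Lem}\label{pull}
Where $B_k>0$, we have
$$\Phi_k^*\omega_{FS}=\alpha_k+dd^c\log B_k+\frac1\pi\,d\,\mathrm{Im}\,\xi_k,\qquad2\pi|\db\Phi_k|^2=\frac{|\db_k\sigma|^2}{|\sigma|^2}-|\xi_k|^2.$$
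\end{Lem}

\begin{proof}
In a local unitary frame, $D_k=d+ia$ with $a$ real, and $\alpha_k=-da/(2\pi)$. For real $f$ we have $dd^cf=\frac1{2\pi}d\,\mathrm{Im}\,\partial f$. Applying this to $\log|w|^2$ and pulling back by $\sigma$ gives
$$\Phi_k^*\omega_{FS}=\frac1{2\pi}\,d\,\mathrm{Im}\frac{\langle d\sigma,\sigma\rangle}{|\sigma|^2}=\alpha_k+\frac1{2\pi}\,d\,\mathrm{Im}\frac{\langle D_k\sigma,\sigma\rangle}{|\sigma|^2}.$$
Now $\langle D_k\sigma,\sigma\rangle/|\sigma|^2=\partial\log B_k+\xi_k-\bar\xi_k$, which proves the first formula. For the second, $\db\Phi_k$ is represented by the component of $\db_k\sigma/|\sigma|$ orthogonal to $\sigma$. The factor $2\pi$ comes from the normalisation of $\omega_{FS}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, $k^{-n}B_k=\alpha^n/\omega^n+O_\infty((1+\varepsilon_k)/k)$ on $\Omega$. So $\Phi_k$ is defined near $\overline{\Omega'}$, and \eqref{B1} holds. Formulae \eqref{B2} and \eqref{B3} follow from Lemma \ref{pull} and Propositions \ref{main} and \ref{local}. In particular $\Phi_k^*\omega_{FS}$ is non-degenerate on $\overline{\Omega'}$, so $\Phi_k$ is an immersion there.

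Suppose that, for infinitely many $k$, two distinct points $x_k,y_k\in\overline{\Omega'}$ have the same image. Then $\Gamma_k(y_k,x_k)=1$. By the first part of $(iv)$ in Proposition \ref{main}, $y_k=\exp_{x_k}(hw_k)$ with $w_k\neq0$ bounded. By the second part, $w_k\to0$, and
$$t\longmapsto\Gamma_k(\exp_{x_k}(htw_k),x_k)$$
is strictly concave on $[0,1]$ for large $k$. But this function is at most $1$, and equals $1$ at both ends. This contradiction proves injectivity on the compact set $\overline{\Omega'}$.
\end{proof}

\section{Optimality in the K\"ahler case}

We prove Theorem \ref{C}. The harmonic forms make up a finite-dimensional space, which contains $\alpha$ and is stable under decomposition into types. So \eqref{hyp} holds with the stated $\varepsilon_k$ and $\rho_k$, and $\varepsilon_k=O(1)$.

\begin{proof}[Proof of $(a)$]
We first identify $a_1(\alpha)$ when $\omega=\alpha$. This coefficient is local. By Lemma \ref{torus}, we may compute it on $(X',\alpha')$, using the powers of a holomorphic line bundle with curvature form $\alpha'$. There $\rho_k=0$, so $\Hk$ is the space of holomorphic sections by Lemma \ref{gap}. Thus \eqref{exp} is the classical expansion, for which $a_1(\alpha)=\mathrm{Scal}/(8\pi)$ ([Lu00]; see [MM07, \S4.1] for this normalisation).

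On $X$, the function $\Lambda(\alpha_k-k\alpha)$ is harmonic, hence constant. So $a_0(\beta_k)$ is a constant $1+O(1/k)$ plus $O_\infty(k^{-2})$. Also $a_1(\beta_k)=a_1(\alpha)+O_\infty(1/k)$. Hence, for some constants $c_k$,
$$\log B_k=c_k+\frac{\mathrm{Scal}}{8\pi k}+O_\infty(k^{-2}).$$
This gives the formula for $T_k$. The other assertions follow from \eqref{B2}.
\end{proof}

\begin{proof}[Proof of $(b)$]
The form $\Psi^*\omega_{FS}$ is closed and has integral class. Harmonic projection does not increase the $L^2$-norm, so $\|\Psi^*\omega_{FS}-k\alpha\|\geq\varepsilon_k$.

Now take the real torus $\R^{2n}/\Z^{2n}$. Identify its constant $2$-forms with $\R^{b_2}$, the integral ones being $\Z^{b_2}$. There exist badly approximable vectors $v$, that is, vectors with $\mathrm{dist}(kv,\Z^{b_2})\geq c\,k^{-1/b_2}$ for all $k\geq1$ [Sch80, Ch.~II]. Adding a rational vector preserves this property, with a different $c$. So we can choose a badly approximable $\alpha$ that is non-degenerate. It is K\"ahler for any compatible constant complex structure.
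\end{proof}

\begin{proof}[Proof of $(c)$]
The formula for $\|\db\Phi_k\|^2$ is the integral of \eqref{B3}, with all $\nu_j=1$ and no term $k^{-\infty}$.

For the lower bound we may assume $\delta>0$. At a point of $X$, let $p_j,q_j\in T^{1,0}\Proj^N$ be the $(1,0)$-parts of $d\Psi(\partial_{z_j})$ and $d\Psi(\partial_{\bar z_j})$. Put $e=|\db\Psi|^2=\sum|q_j|^2$ and $\theta=\Psi^*\omega_{FS}$. Then
\begin{align*}
\theta^{1,1}&=i\sum_{j,l}\big(\langle p_j,p_l\rangle-\langle q_l,q_j\rangle\big)\,dz_j\wedge d\bar z_l,\\
\theta^{0,2}&=i\sum_{j<l}\big(\langle q_j,p_l\rangle-\langle q_l,p_j\rangle\big)\,d\bar z_j\wedge d\bar z_l.
\end{align*}
By the first identity, the Gram matrix of the $p_j$ has norm at most $k(1+\delta)+e$. By the second,
$$|\theta^{0,2}|^2\leq2\sum_{j,l}|\langle q_j,p_l\rangle|^2\leq2e\,\big(k(1+\delta)+e\big).$$
If $e\leq k\delta$, we get $|\theta^{0,2}|^2\leq2k(1+2\delta)e$. If $e>k\delta$, the same inequality follows from $|\theta^{0,2}|\leq k\delta$. Finally, $\|\theta^{0,2}\|\geq\rho_k$, because the harmonic part of $\theta^{0,2}$ is $\alpha_k^{0,2}$. Integration over $X$ completes the proof.
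\end{proof}

\begin{Rem}\label{remarks}\rm
Two features of our statements are forced in the setting of Theorem \ref{C}.

First, suppose that $B_k$ had a uniform expansion in powers of $k$, for all large $k$, with coefficients independent of $k$. Then $\dim\Hk$ would be a polynomial in $k$ plus $o(1)$. Its $n$-th finite difference would be an integer tending to $\int_X\alpha^n$. So no such expansion exists when $\int_X\alpha^n\notin\Z$.

Second, by Proposition \ref{main}, the mean of the eigenvalues of $\Delta_k''$ on $\Hk$ is $(\pi+o(1))\rho_k^2/(k\,\mathrm{Vol}\,X)$. So $\rho_k^2/k$ is the correct scale in \eqref{thr}.
\end{Rem}

\section{Degenerate forms as weak limits}

We now prove Theorem \ref{D}. By \eqref{crude}, $k^{-1}\log B_k\leq Ck^{-1}\log k$. The difficulty is to bound this function from below.

\subsection{Integrability of $\log B_k$}

We use the following Remez inequality [LM18, \S1.3, and Lemma 4.2 with the remark after it].

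\begin{The}[Logunov--Malinnikova]\label{remez}
Let $\widetilde\cQ\subset\R^d$ be a cube of side at most $1$. Let $U$ solve $\mathrm{div}(\mathsf A\nabla U)=0$ on the concentric cube $C_d\widetilde\cQ$, where $C_d$ is a large dimensional constant and $\mathsf A$ is real, symmetric, uniformly elliptic and Lipschitz. Suppose that $N=\log(\sup_{2\widetilde\cQ}|U|/\sup_{\widetilde\cQ}|U|)\geq1$. Then, for every $E\subset\widetilde\cQ$ of positive measure,
$$\sup_{\widetilde\cQ}|U|\leq C\,\sup_E|U|\,\big(C|\widetilde\cQ|/|E|\big)^{CN}.$$
The constant $C$ depends only on $d$ and on the ellipticity and Lipschitz constants.
\end{The}

Fix finitely many coordinate balls whose halves cover $X$, and a small $r_1>0$. A {\it cube} in $X$ will be an open coordinate cube of side $r\leq r_1$ that meets the corresponding half ball. The form $\alpha$ is arbitrary in this subsection.

\begin{Lem}\label{logs}
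Let $s$ be an eigensection of $\Delta_k''$ with eigenvalue $\mu\leq k$ and $\sup_X|s|=1$. Let $\cQ$ be a cube of side $r\geq2\pi/k$ with $m=\sup_\cQ|s|>0$. Then, with $C$ independent of $\cQ$,
$$\frac1{|\cQ|}\int_\cQ\big|\log|s|\big|\leq C\,(kr+|\log m|).$$
\end{Lem}

\begin{proof}
By \eqref{BKN}, on sections $2\Delta_k''=D_k^*D_k+(D_k)_V+O_\infty(k)$, where the last term is a function and $V$ is a complex vector field depending only on $\omega$. Self-adjointness forces $V$ to be purely imaginary. Completing the square gives
$$2\Delta_k''=\widetilde D^*\widetilde D+V_k,\qquad\widetilde D=D_k+i\vartheta,$$
with a fixed real $1$-form $\vartheta$ and a real function $V_k=O_\infty(k)$.

In a radial unitary frame on the coordinate ball, $\widetilde D=d-ik\,a$ with $a=O_\infty(1)$ real. Let $(g^{jl})$ be the inverse metric in real coordinates $y$, and write $dV=v\,dy$. We add two real variables, a variant of the lifting used for eigenfunctions in [LM18]:
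$$U(y,\theta,t)=\mathrm{Re}\big(s(y)e^{ik\theta}\big)\,e^{kt}.$$
The eigenvalue equation becomes
$$\sum_{j,l}(\partial_j-a_j\partial_\theta)\big(v\,g^{jl}(\partial_l-a_l\partial_\theta)U\big)+v\,\partial_\theta^2U+v\Big(1+\frac{2\mu-V_k}{k^2}\Big)\partial_t^2U=0.$$
The coefficients do not depend on $\theta$ or $t$, so this is a real equation in divergence form. Its ellipticity and Lipschitz constants are bounded independently of $k$.

Put $\widetilde\cQ=\cQ\times(-r/2,r/2)^2$. Since $kr\geq2\pi$, we have $\sup_{\widetilde\cQ}|U|=me^{kr/2}$, and
$$1\leq kr/2\leq N\leq kr/2+|\log m|.$$
For $\ell>0$, let $E_\ell=\{y\in\cQ:|s(y)|<me^{-\ell}\}$. Theorem \ref{remez}, applied to $E_\ell\times(-r/2,r/2)^2$, gives $|E_\ell|\leq C|\cQ|e^{-\ell/(CN)}$. Integrating in $\ell$ shows that the mean of $\log(m/|s|)$ over $\cQ$ is at most $CN$.
\end{proof}

\begin{Prop}\label{crit}
If $\Hk\neq0$, then $\int_X|\log B_k|\,dV\leq Ck$. Moreover, $k^{-1}\log B_k\to0$ in $L^1(X)$ provided that
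\begin{equation}\label{mass}
\liminf_{k\to\infty}\int_OB_k\,dV>0\qquad\text{for every non-empty open set }O\subset X.
\end{equation}
\end{Prop}

\begin{proof}
For any eigensection $s\in\Hk$ with $\sup|s|=1$, we have $|s|^2/\mathrm{Vol}\,X\leq B_k\leq Ck^n$. Fix a finite covering of $X$ by cubes. On a cube containing a maximum point of $|s|$, Lemma \ref{logs} gives $\int|\log|s||\leq Ck$. Hence $m\geq e^{-C'k}$ on each cube that meets this one, and the lemma applies again. Since $X$ is connected, a bounded number of steps proves the first claim.

Assume \eqref{mass} and fix a cube $\cQ$ of side $r$. Take the basis $\sigma$ to consist of eigensections. Since $\dim\Hk\leq Ck^n$, some $\sigma_l$ has $\sup_\cQ|\sigma_l|^2\geq c_\cQ k^{-n}$, while $\sup_X|\sigma_l|^2\leq Ck^n$. Lemma \ref{logs} applies to $\sigma_l/\sup_X|\sigma_l|$ with $|\log m|=O(\log k)$. Therefore
$$\limsup_{k\to\infty}\frac1k\int_\cQ|\log B_k|\leq Cr\,|\cQ|.$$
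Cover $X$ by cubes of side $r$ with total volume bounded independently of $r$, and let $r\to0$.
\end{proof}

\subsection{Semi-positive forms}

To verify \eqref{mass}, we need local sections whose energy does not grow with the curvature.

\begin{Lem}\label{quasi}
Let $\mathbb B$ be a ball, relatively compact in a coordinate ball of a Hermitian manifold. Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature form $\theta+\eta$, where $\theta\geq0$ is a closed $(1,1)$-form and $|\eta|\leq\varepsilon$. Then $L$ has a smooth section $u$, compactly supported in $\mathbb B$, with
$$\|u\|=1,\qquad\|\db_Lu\|^2\leq C_{\mathbb B}(1+\varepsilon^2).$$
The constant $C_{\mathbb B}$ does not depend on $L$, $\theta$ or $\eta$.
\end{Lem}

\begin{proof}
Near $\overline{\mathbb B}$, write $\theta=dd^c\varphi$ and $\eta=d\gamma$, with $\gamma$ real and $|\gamma|\leq C\varepsilon$. Then $L$ is the trivial bundle with metric $e^{-\varphi}$, and $\db_L=\db-2\pi i\gamma^{0,1}$. All norms below carry the weight $e^{-\varphi}$.

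Centre $\mathbb B$ at $0$. Let $f$ be the holomorphic function on $\frac12\mathbb B$ of least norm with $f(0)=1$. Take $\chi_1\in C_c^\infty(\frac12\mathbb B)$ equal to $1$ near $0$. Solve $\db g=f\,\db\chi_1$ on $\mathbb B$ by H\"ormander's theorem, with the plurisubharmonic weight $\varphi+2n\log|z|$. Then $g(0)=0$, so $\tilde f=\chi_1f-g$ is holomorphic and $\tilde f(0)=1$. By H\"ormander's estimate and the minimality of $f$,
$$\|\tilde f\|_{L^2(\mathbb B)}\leq C\|f\|_{L^2(\frac12\mathbb B)}\leq C\|\tilde f\|_{L^2(\frac12\mathbb B)},$$
with $C$ independent of $\varphi$. Take $u=\chi_2\tilde f/\|\chi_2\tilde f\|$, where $\chi_2\in C_c^\infty(\mathbb B)$ equals $1$ on $\frac12\mathbb B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}$(a)$]
By Proposition \ref{crit}, it suffices to check \eqref{mass}. In case $(i)$ it follows from Theorem \ref{A}.

In the other two cases we shall find sections $s_k$ of $L_k$, of Sobolev class $H^1$, with
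\begin{equation}\label{test}
\|s_k\|\leq C,\qquad\|s_k\|_{L^2(O)}\geq1/C,\qquad\|\db_ks_k\|^2=o(\lambda_k).
\end{equation}
Then $\|s_k-Ps_k\|^2\leq\|\db_ks_k\|^2/\lambda_k\to0$, and \eqref{mass} follows from $|Ps_k|^2\leq B_k\|s_k\|^2$. In case $(iii)$, Lemma \ref{quasi} gives such sections, with $\mathbb B\subset O$ and $\theta=k\alpha$.

In case $(ii)$, we use regularisation of currents and resolution of singularities ([Dem92]; see the proof of Theorem 3.4 in [DP04]). They give a smooth modification $\pi:\widetilde X\to X$, a K\"ahler form $\widetilde\omega$ and an effective $\mathbb Q$-divisor $\Sigma$ such that $\pi^*\alpha-\widetilde\omega$ represents the Bott--Chern class of $\Sigma$. For a sufficiently divisible integer $m$ and a suitable metric on $\mathcal O(m\Sigma)$, the bundle $\widetilde L_k=\pi^*L_k\otimes\mathcal O(-m\Sigma)$ has curvature form
$$(k-m)\,\pi^*\alpha+m\,\widetilde\omega+\pi^*(\alpha_k-k\alpha).$$
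The last term is bounded. So for large $m$ and $k\geq m$, Lemma \ref{gap} applies on $(\widetilde X,\widetilde\omega)$ with $\kappa=m/2$ and $\rho=C\rho_k$.

Choose a ball $\mathbb B\Subset\pi^{-1}(O)$ whose closure avoids $\Sigma$ and the exceptional set of $\pi$. Lemma \ref{quasi} gives a unit section $u$ of $\widetilde L_k$, supported in $\mathbb B$, with $\|\db u\|^2\leq C_1$. Here $C_1$ is independent of both $m$ and $k$. Fix a large $m\geq4C_1$, and let $\tilde s_k$ be the projection of $u$ onto the lower part of the spectrum. By Lemma \ref{gap},
$$\|\tilde s_k\|\leq1,\qquad\|\tilde s_k-u\|\leq1/2,\qquad\|\db\tilde s_k\|\leq C\rho_k.$$

Multiply $\tilde s_k$ by the canonical holomorphic section of $\mathcal O(m\Sigma)$. This gives a bounded section $s_k$ of $L_k$, smooth outside a proper analytic subset of $X$. The squared $L^2$-norms of $\db_ks_k$ and $\partial_ks_k$ are integrals over $\widetilde X$ of smooth non-negative $(1,1)$-forms against $\pi^*\omega^{n-1}\leq C\widetilde\omega^{n-1}$. So they are finite, and $\|\db_ks_k\|\leq C\rho_k$. Proper analytic subsets are removable for $H^1$, so $s_k\in H^1$. Since $\rho_k^2=o(\lambda_k)$, the sections $s_k$ satisfy \eqref{test}.
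\end{proof}

\subsection{Failure of positivity under Demailly's hypothesis}

\begin{proof}[Proof of Theorem \ref{D}$(b)$]
Let $\alpha_0$ be a K\"ahler form in the given class. In suitable local coordinates, $\alpha_0=dd^c\varphi_0$ with $\varphi_0=|z|^2+O(|z|^3)$. Fix a real smooth function $g$, compactly supported in the unit ball and equal to $2$ near $0$. For small $r>0$, set
$$\varphi=\varphi_0+r^2g(z/r),\qquad\alpha=\alpha_0+dd^c\big(r^2g(z/r)\big).$$
The form $\alpha$ is bounded independently of $r$, and equals $\alpha_0$ outside $\{|z|<r\}$. So the integral in \eqref{morse} is at least $\int_X\alpha_0^n-Cr^{2n}$. Fix $r$ so small that this is positive and that
\begin{equation}\label{crater}
\varphi(0)=2r^2>\max_{|z|=r}\varphi.
\end{equation}
The set $\Omega$ contains both $0$ and the sphere $\{|z|=r\}$.

Suppose that a subsequence of $(T_k)$ converges to a positive current $T$. By Theorem \ref{A} and Proposition \ref{crit}, the functions $k^{-1}\log B_k$ are bounded in $L^1$. After a further extraction they converge to a distribution $u$ with $T=\alpha+dd^cu$. By Theorem \ref{A}, $u=0$ on $\Omega$. Thus $\varphi+u$ is represented near $\{|z|\leq r\}$ by a plurisubharmonic function, which agrees with $\varphi$ near $0$ and near $\{|z|=r\}$. By \eqref{crater}, this contradicts the maximum principle.
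\end{proof}

\vspace{2ex}
\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{0.8ex}

[Ber04] R. Berman --- {\it Bergman Kernels and Local Holomorphic Morse Inequalities} --- Math. Z. {\bf 248} (2004).

[Cat99] D. Catlin --- {\it The Bergman Kernel and a Theorem of Tian} --- in Analysis and Geometry in Several Complex Variables, Birkh\"auser, 1999.

[Cha24] L. Charles --- {\it On the Spectrum of Nondegenerate Magnetic Laplacians} --- Anal. PDE {\bf 17} (2024).

[CLMM23] D. Coman, W. Lu, X. Ma, G. Marinescu --- {\it Bergman Kernels and Equidistribution for Sequences of Line Bundles on K\"ahler Manifolds} --- Adv. Math. {\bf 414} (2023); arXiv:2012.12019.

[CT73] J.-M. Combes, L. Thomas --- {\it Asymptotic Behaviour of Eigenfunctions for Multiparticle Schr\"odinger Operators} --- Comm. Math. Phys. {\bf 34} (1973).

[DLM06] X. Dai, K. Liu, X. Ma --- {\it On the Asymptotic Expansion of Bergman Kernel} --- J. Diff. Geom. {\bf 72} (2006).

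[Dem85] J.-P. Demailly --- {\it Sur l'identit\'e de Bochner-Kodaira-Nakano en g\'eom\'etrie hermitienne} --- Lecture Notes in Math. {\bf 1198}, Springer, 88--97.

[Dem92] J.-P. Demailly --- {\it Regularization of Closed Positive Currents and Intersection Theory} --- J. Alg. Geom. {\bf 1} (1992), 361--409.

[DP04] J.-P. Demailly, M. P\u aun --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247--1274.

[HM14] C.-Y. Hsiao, G. Marinescu --- {\it Asymptotics of Spectral Function of Lower Energy Forms and Bergman Kernel of Semi-positive and Big Line Bundles} --- Comm. Anal. Geom. {\bf 22} (2014); arXiv:1112.5464.

[Kor22] Yu. A. Kordyukov --- {\it Semiclassical Spectral Analysis of the Bochner--Schr\"odinger Operator on Symplectic Manifolds of Bounded Geometry} --- Anal. Math. Phys. {\bf 12} (2022).

[Lae02] L. Laeng --- {\it Estimations spectrales asymptotiques en g\'eom\'etrie hermitienne} --- Thesis, Universit\'e Joseph Fourier, Grenoble, 2002.

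[LMMW26] B. Liu, X. Ma, G. Marinescu, H. Wang --- {\it Heat Kernel Asymptotics for Sequences of Holomorphic Line Bundles} --- arXiv:2612.02019.

[LM18] A. Logunov, E. Malinnikova --- {\it Quantitative Propagation of Smallness for Solutions of Elliptic Equations} --- Proc. ICM 2018; arXiv:1711.10076.

[LMM20] W. Lu, X. Ma, G. Marinescu --- {\it Optimal Convergence Speed of Bergman Metrics on Symplectic Manifolds} --- J. Symplectic Geom. {\bf 18} (2020); arXiv:1702.00974.

[Lu00] Z. Lu --- {\it On the Lower Order Terms of the Asymptotic Expansion of Tian-Yau-Zelditch} --- Amer. J. Math. {\bf 122} (2000).

[MM02] X. Ma, G. Marinescu --- {\it The Spin$^c$ Dirac Operator on High Tensor Powers of a Line Bundle} --- Math. Z. {\bf 240} (2002), 651--664.

[MM07] X. Ma, G. Marinescu --- {\it Holomorphic Morse Inequalities and Bergman Kernels} --- Progr. Math. {\bf 254}, Birkh\"auser, 2007.

[MM08] X. Ma, G. Marinescu --- {\it Generalized Bergman Kernels on Symplectic Manifolds} --- Adv. Math. {\bf 217} (2008).

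[Pop13] D. Popovici --- {\it Transcendental K\"ahler Cohomology Classes} --- Publ. RIMS {\bf 49} (2013), 313--360. Section numbers refer to arXiv:1201.0740.

[Pop23] D. Popovici --- {\it A Non-Integrable Ohsawa-Takegoshi-Type $L^2$ Extension Theorem} --- arXiv:2309.11291.

[Sch80] W. M. Schmidt --- {\it Diophantine Approximation} --- Lecture Notes in Math. {\bf 785}, Springer, 1980.

[Tia90] G. Tian --- {\it On a Set of Polarized K\"ahler Metrics on Algebraic Manifolds} --- J. Diff. Geom. {\bf 32} (1990), 99--130.

[Tos26] V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv:2608.30153.

[Zel98] S. Zelditch --- {\it Szeg\H o Kernels and a Theorem of Tian} --- Int. Math. Res. Notices (1998), no. 6, 317--331.

}

\end{document}
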